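\documentclass[a4paper,10pt]{amsart}
\usepackage[arrow,matrix]{xy}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\op{\oplus}
\def\ot{\otimes}
\def\kk{\Bbbk}
\def\id{\operatorname{id}}
\def\Tor{\operatorname{Tor}}
\def\gr{\operatorname{gr}}
\def\pdim{\operatorname{pdim}}

\begin{document}

\title[A short proof of the PBW theorem]{\bf A short proof of the PBW theorem for Koszul algebras over a nonsemisimple ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a generalized Koszul algebra over a ring $S$, and let $U$ be obtained by adding terms of lower degree to the relations of $B$. The failure of the Poincar\'e-Birkhoff-Witt (PBW) property for $U$ is measured by a graded bimodule $N$. We observe that $N/B_1N$ is always a quotient of the third syzygy module of $S_B$, so that $N$ is generated in degree 3. Both PBW theorems of He, Van Oystaeyen and Zhang follow, the one for projective dimension 2 and the one for generalized smash products. No bimodule resolution, Hochschild cohomology, central extension or Koszul dual is needed.
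\end{abstract}

\maketitle

\section*{Introduction}

Take a field $\kk$, a finite subgroup $\Gamma$ of $SL(2,\kk)$ and a central element $\lambda\in\kk\Gamma$. The monomials $x^iy^jg$ with $g\in\Gamma$ then form a basis of $(\kk\langle x,y\rangle\#\kk\Gamma)/(xy-yx-\lambda)$, even when $\kk\Gamma$ is not semisimple. This is an instance of the Poincar\'e-Birkhoff-Witt (PBW) theorem for Koszul algebras over a base ring. Over a field the theorem is due to Braverman and Gaitsgory \cite{BG} and to Polishchuk and Positselski \cite{PP}. It was extended to skew group algebras by Shepler and Witherspoon \cite{SW}, to Hopf smash products by Walton and Witherspoon \cite{WW}, and to two classes of generalized Koszul algebras by He, Van Oystaeyen and Zhang \cite{HVZ}. Our purpose is to give a short proof of the two main theorems of \cite{HVZ}.

Let $S$ be a ring, $M$ an $S$-bimodule and $R\subseteq M\ot_SM$ a sub-bimodule. Given additive maps $\phi:R\to M$ and $\theta:R\to S$, put
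$$B=T_S(M)/(R),\qquad U=T_S(M)/(r-\phi(r)-\theta(r):r\in R).$$
When $\phi$ and $\theta$ are bimodule morphisms, the \emph{Jacobi conditions} are the following conditions on $K=R\ot_SM\cap M\ot_SR$:
\begin{itemize}
\item[(i)] $(\phi\ot_S\id-\id\ot_S\phi)(K)\subseteq R$;
\item[(ii)] $\phi(\phi\ot_S\id-\id\ot_S\phi)=-(\theta\ot_S\id-\id\ot_S\theta)$ on $K$;
\item[(iii)] $\theta(\phi\ot_S\id-\id\ot_S\phi)=0$ on $K$.
\end{itemize}
The two theorems read as follows (cf. Corollary \ref{corA} and Theorem \ref{thmB}; the terminology is recalled in the text).

\medskip
\noindent{\bf Theorem A} \cite{HVZ}{\bf.} {\it Let $B$ be a generalized Koszul algebra with $\pdim S_B=2$, and let $\phi=0$. Then $U$ is a PBW deformation of $B$ exactly when $\theta$ is an $S$-bimodule morphism.}

\medskip
\noindent{\bf Theorem B} \cite{HVZ}{\bf.} {\it Let $B=A\#S$ be the generalized smash product of a classical Koszul algebra $A$ with $S$, and let $\phi$ and $\theta$ be $S$-bimodule morphisms. Then $U$ is a PBW deformation of $B$ exactly when {\rm(i)--(iii)} hold.}

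\medskip
We obtain both from one statement (cf. Theorem \ref{thmC}), which has no finiteness assumption.

\medskip
\noindent{\bf Theorem C.} {\it Assume that $B_1$ and $B_2$ are flat right $S$-modules and that $\Tor_3^B(S,S)$ vanishes outside degree $3$. Then $U$ is a PBW deformation of $B$ exactly when $\phi$ and $\theta$ are $S$-bimodule morphisms satisfying {\rm(i)--(iii)}.}

\medskip
Results of comparable generality are known, and the contribution of this paper is the proof. Four methods are available. In \cite{HVZ}, as in \cite{BG,SW,WW}, one builds a bimodule resolution, compares it with the bar resolution and lifts a graded deformation step by step. Positselski \cite{P} treats Koszul rings over a base ring by means of the curved Koszul dual. Cassidy and Shelton \cite{CS} adjoin a central variable $z$, lift a resolution of the trivial module to the extended algebra, and deduce from two long exact sequences that $z$ is regular. Ardizzoni, Saracco and \c{S}tefan \cite{ASS} carried this method over to any base ring, with $M$ and $R$ projective on one side, and thereby extended the results of \cite{HVZ}. The most elementary method is that of \cite{PP}, which Berger and Ginzburg \cite[Theorem 3.4]{BeG} adapted to von Neumann regular rings. There the hypothesis on $\Tor_3$ is turned into an intersection formula in every tensor power of $M$, and the Jacobi conditions are used to rewrite the elements of the ideal, degree after degree. That theorem does not cover Theorems A and B, since a finite dimensional von Neumann regular algebra is semisimple.

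Our proof is closest to \cite{PP,BeG,CS}, and starts from the same filtration of the ideal of relations of $U$. We collect the obstructions to the PBW property in all degrees into a graded bimodule $N$. The main step, Proposition \ref{key}, says that $N/MN$ is a quotient of the third syzygy module of $S_B$. Its proof consists of one commutative triangle and one use of flatness, and it involves neither Koszulity nor the Jacobi conditions. It takes the place of the intersection formulas and the rewriting in \cite{PP,BeG}, and of the lifted complex in \cite{CS,ASS}. Koszulity then shows that $N$ is generated by $N_3$, and the Jacobi conditions say that $N_3=0$. The ideas taken from earlier work are listed in Remark \ref{credit}. Apart from basic properties of flat modules and $\Tor$, nothing is assumed.

Throughout, rings have an identity and $\kk$ is a field. A tensor sign without a subscript is taken over $\kk$.

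\section{Syzygies of generalized Koszul algebras}\label{sec1}

Write $T=T_S(M)=\bigoplus_{n\ge0}T_n$ and $T_+=\bigoplus_{n\ge1}T_n$. Let $I=(R)$, so that $B=T/I$. Following Woodcock \cite{W}, $B$ is a \emph{generalized Koszul algebra} if every $B_n$ is projective over $S$ on both sides, and $S_B$ has a graded projective resolution whose $n$th term is generated in degree $n$. Such a resolution is called \emph{linear}; its existence implies that $\Tor_n^B(S,S)$ vanishes outside degree $n$. When $S=\kk$ one speaks of a \emph{classical} Koszul algebra.

We shall use the graded Nakayama lemma: if $X$ is a nonnegatively graded left $T$-module with $X=MX$, then $X=0$, as one sees by looking at the lowest nonzero degree. The same holds for right modules.

\subsection{Flatness}\label{flat}
In Sections \ref{sec1} and \ref{sec2} we assume that \emph{$B_1=M$ and $B_2$ are flat right $S$-modules}. This is true for every generalized Koszul algebra. Then $T_2$ is right flat, and the exact sequence $0\to R\to T_2\to B_2\to0$ shows that $R$ is right flat. This sequence remains exact under $M\ot_S-$ because $M$ is flat, and under $-\ot_SM$ because $B_2$ is flat. Hence we may identify $M\ot_SR$ and $R\ot_SM$ with the sub-bimodules $MR$ and $RM$ of $T_3$, and $K=RM\cap MR$.

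\subsection{The third syzygy module}
Multiplication identifies $M\ot_ST$ with $T_+$, and hence $M\ot_SB$ with $T_+/MI$. As $RI\subseteq MI$, we have a morphism of graded right $B$-modules
$$\partial:R\ot_SB\longrightarrow T_+/MI,\qquad r\ot_S(a+I)\mapsto ra+MI.$$
Let $Z=\ker\partial$. Since $MI$ starts with $MR$ in degree 3, we have $Z_n=0$ for $n\le2$ and $Z_3=K$.

\begin{lem}\label{tor}
There is a graded isomorphism $Z/ZM\cong\Tor_3^B(S,S)$.
\end{lem}

\begin{proof}
Since $I=RT+MI$, the image of $\partial$ is $I/MI$. So the sequence
$$0\longrightarrow Z\longrightarrow R\ot_SB\overset{\partial}\longrightarrow M\ot_SB\longrightarrow B\longrightarrow S\longrightarrow0$$
is exact, and its three middle terms are flat right $B$-modules. By dimension shifting, $\Tor_3^B(S,S)$ is the kernel of $Z/ZM=Z\ot_BS\to(R\ot_SB)\ot_BS=R$. This map is zero, because $R$ lies in degree 2 and $Z_2=0$.
\end{proof}

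\section{PBW deformations of generalized Koszul algebras}\label{sec2}

Put $p(r)=r-\phi(r)-\theta(r)$, $P=p(R)$ and $J=(P)$, so that $U=T/J$. Let $F_n=T_0\op\cdots\op T_n$, with $F_{-1}=0$, and write $x_n$ for the component of degree $n$ of $x\in T$. The images of the $F_n$ filter $U$. The kernel of the natural surjection $T_n\to\gr_nU$ is
$$L_n=\{x_n:x\in J\cap F_n\},$$
and it contains $I_n$. We call $U$ a \emph{PBW deformation} of $B$ if the resulting surjection $B\to\gr U$ is bijective, that is, if $L_n=I_n$ for all $n$. In \cite{HVZ}, where $S$ and $M$ are finite dimensional over $\kk$, it is only required that the graded algebras $B$ and $\gr U$ be isomorphic. Comparing dimensions in each degree shows that the two definitions agree in that setting.

\subsection{The bimodule of obstructions}\label{obs}
In this subsection and the next, $\phi$ and $\theta$ are $S$-bimodule morphisms. Set
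$$J_n=\sum_{i+j+2\le n}T_iPT_j\subseteq F_n.$$
These sub-bimodules form an ascending chain with union $J$, and $J_1=0$, $J_2=P$. Since $T_iJ_nT_j\subseteq J_{i+n+j}$, the sum
$$G=\bigoplus_{n\ge0}J_n/J_{n-1}$$
is a graded $T$-bimodule. It is generated by $G_2=P$. Taking leading terms gives a morphism of graded $T$-bimodules
$$\ell:G\longrightarrow T,\qquad \ell(x+J_{n-1})=x_n\quad(x\in J_n).$$
As $\ell(p(r))=r$, the image of $\ell$ is $I$. We define $N=\ker\ell$. Thus $N_n=(J_n\cap F_{n-1})/J_{n-1}$.

\begin{lem}\label{pbw}
$U$ is a PBW deformation of $B$ if and only if $N=0$.
\end{lem}

\begin{proof}
Suppose that $N=0$, and let $x\in J\cap F_n$. If $x\in J_m$ with $m>n$, then $x\in J_m\cap F_{m-1}=J_{m-1}$. Hence $x\in J_n$ and $x_n\in\ell(G_n)=I_n$. So $L_n=I_n$.

Conversely, suppose that $L_n=I_n$ for all $n$. Every $x\in J\cap F_n$ then has the same component of degree $n$ as some element of $J_n$, so $J\cap F_n=J_n+J\cap F_{n-1}$. It follows that $J\cap F_n=J_n$ for all $n$, and therefore $J_n\cap F_{n-1}=J_{n-1}$.
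\end{proof}

\begin{lem}\label{jac}
$N_3=0$ if and only if the Jacobi conditions {\rm(i)--(iii)} hold.
\end{lem}

\begin{proof}
Modulo $J_2=P$, the elements of $J_3$ are the differences $(\id\ot_Sp)(u)-(p\ot_S\id)(v)$ with $u\in MR$ and $v\in RM$. Such a difference has cubic component $u-v$, so it lies in $F_2$ exactly when $u=v\in K$. It then equals $a+b$, where
$$a=(\phi\ot_S\id-\id\ot_S\phi)(u)\in T_2,\qquad b=(\theta\ot_S\id-\id\ot_S\theta)(u)\in T_1.$$
Thus $N_3=0$ if and only if $a+b\in P$ for every $u\in K$. Now $a+b\in P$ means that $a\in R$ and $a+b=p(a)$, that is, $a\in R$, $\phi(a)=-b$ and $\theta(a)=0$.
\end{proof}

\subsection{Comparing the obstructions with the syzygies}
The next proposition is the main step.

\begin{prop}\label{key}
The graded right $T$-module $N/MN$ is a quotient of $Z$.
\end{prop}

\begin{proof}
If $x\in J_m$ and $y\in J_n$, then $xy_n$ and $x_my$ are both congruent to $xy$ modulo $J_{m+n-1}$. In other words,
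\begin{equation}\label{peiffer}
g\,\ell(h)=\ell(g)\,h\qquad\text{for all }g,h\in G.
\end{equation}
Hence $GI=IG\subseteq MG$, and $G/MG$ is a right $B$-module. It is generated by $P$, because $G=TPT$. We therefore have a commutative triangle of graded right $B$-modules
$$\xymatrix{
R\ot_SB\ar@{->>}[rr]^{\pi}\ar[dr]_{\partial}&&G/MG\ar[dl]^{\overline{\ell}}\\
&T_+/MI&}$$
in which $\pi(r\ot_Sb)=p(r)b$ and $\overline{\ell}$ is induced by $\ell$. Since $\pi$ is surjective and $\ell(MG)=MI$,
$$\pi(Z)=\ker\overline{\ell}=(N+MG)/MG\cong N/(N\cap MG).$$
It remains to see that $N\cap MG=MN$. As $M$ is right flat, the sequence
$$M\ot_SN\longrightarrow M\ot_SG\xrightarrow{\ \id\ot_S\ell\ }M\ot_ST=T_+$$
is exact. If $\sum m_ig_i\in N$ with $m_i\in M$ and $g_i\in G$, then $\sum m_i\ot_Sg_i$ is sent to $\ell(\sum m_ig_i)=0$. So it comes from $M\ot_SN$, and $\sum m_ig_i\in MN$.
\end{proof}

\subsection{The PBW theorem}
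We now allow $\phi$ and $\theta$ to be arbitrary additive maps.

\begin{thm}\label{thmC}
Assume that $B_1$ and $B_2$ are flat right $S$-modules and that $\Tor_3^B(S,S)$ vanishes outside degree $3$. Then $U$ is a PBW deformation of $B$ if and only if $\phi$ and $\theta$ are $S$-bimodule morphisms satisfying {\rm(i)--(iii)}.
\end{thm}

\begin{proof}
Let $U$ be a PBW deformation. Then $L_0=L_1=0$, so $J\cap F_1=0$. For $r\in R$ and $s,t\in S$, the element $p(srt)-sp(r)t$ lies in $J\cap F_1$. Hence $\phi$ and $\theta$ are bimodule morphisms, and (i)--(iii) follow from Lemmas \ref{pbw} and \ref{jac}.

Conversely, let $\phi$ and $\theta$ be bimodule morphisms satisfying (i)--(iii). By Lemma \ref{tor}, $Z/ZM$ lies in degree 3, so the right module $Z$ is generated in degree 3. By Proposition \ref{key}, so is $N/MN$. But $N_3=0$ by Lemma \ref{jac}. Hence $N=MN$, which forces $N=0$, and Lemma \ref{pbw} applies.
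\end{proof}

Theorem A is the case $\phi=0$ of the following consequence.

\begin{cor}\label{corA}
Let $B$ be a generalized Koszul algebra with $\pdim S_B\le2$. Then $U$ is a PBW deformation of $B$ if and only if $\phi$ and $\theta$ are $S$-bimodule morphisms.
\end{cor}

\begin{proof}
Here $\Tor_3^B(S,S)=0$, so $Z=0$ by Lemma \ref{tor}. In particular $K=Z_3=0$, and the conditions (i)--(iii) in Theorem \ref{thmC} hold trivially.
\end{proof}

\begin{rem}\label{credit}
(a) The three lemmas above are standard. The filtration $(J_n)$ is the one used in \cite{BeG,CS,ASS}. Over a von Neumann regular ring, Lemma \ref{tor} appears in \cite[Section 2]{BeG}, and Lemmas \ref{pbw} and \ref{jac} appear in \cite[Section 3]{BeG}, which follows \cite{PP}. The flatness of $M$ plays a similar role at the end of the proof of \cite[Theorem 3.4]{BeG}.

(b) Up to a shift of degree, $N$ is the annihilator of the central variable in \cite{CS,ASS}. Cassidy and Shelton also finish by applying Nakayama's lemma to it, after assuming the Jacobi condition and computing the homology of their lifted complex.

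(c) That the PBW property amounts to lifting a generating set of syzygies is a familiar principle in the theory of standard bases; see \cite[Theorem 3.1]{L}, which is derived from a theorem of Golod. The identity (\ref{peiffer}) is the Peiffer identity from the theory of crossed modules. It accounts at once for all pairs of relations that do not overlap.
\end{rem}

\section{PBW deformations of smash products}\label{sec3}

To obtain Theorem B, we only have to check that a generalized smash product satisfies the hypotheses of Theorem \ref{thmC}.

\subsection{Smash products as quadratic algebras over $S$}
Let $S$ be a $\kk$-algebra and $V$ a vector space. A linear map $\Psi:S\ot V\to V\ot S$ is a \emph{braiding} if the rule $s(v\ot t)=\Psi(s\ot v)t$ makes the free right $S$-module $M=V\ot S$ into an $S$-bimodule. Moving an element of $S$ across a word one letter at a time extends $\Psi$ to a map $\Psi_T:S\ot T(V)\to T(V)\ot S$. Under the canonical isomorphisms $T_n\cong V^{\ot n}\ot S$, the algebra $T=T_S(M)$ becomes $T(V)\ot S$ with the product
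\begin{equation}\label{smash}
(a\ot s)(b\ot t)=a\,\Psi_T(s\ot b)\,t.
\end{equation}

Let $Q\subseteq V\ot V$ be a subspace with $\Psi_T(S\ot Q)\subseteq Q\ot S$, and let $A=T(V)/(Q)$. In $T$ the condition on $Q$ reads $SQ\subseteq QS$. So $R=QS=Q\ot S$ is a sub-bimodule of $T_2$, and
$$I=T(V)\,S\,Q\,T=T(V)\,Q\,T=(Q)\ot S.$$
Thus $B=T/I$ is $A\ot S$ with the product induced by (\ref{smash}). This algebra is the \emph{generalized smash product} $A\#S$.

\begin{lem}\label{lin}
If $A$ is a classical Koszul algebra, then $S_B$ has a linear free resolution.
\end{lem}

\begin{proof}
The algebra $B=A\ot S$ is a free left module over its graded subalgebra $A$, and $\kk\ot_AB=B/A_+B=S$ as right $B$-modules. Apply the exact functor $-\ot_AB$ to a linear free resolution of $\kk_A$.
\end{proof}

\subsection{The PBW theorem for $A\#S$}
Take linear maps $Q\to V\ot S$ and $Q\to S$, and let $\phi:R\to M$ and $\theta:R\to S$ be their right $S$-linear extensions. In \cite{HVZ} our $Q,R,\phi,\theta$ are denoted by $R,\overline{R},\phi_B,\theta_B$. It is assumed there that
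\begin{equation}\label{equiv}
\phi(\Psi_T(s\ot q))=s\phi(q),\qquad\theta(\Psi_T(s\ot q))=s\theta(q)\qquad(s\in S,\ q\in Q),
\end{equation}
which says precisely that $\phi$ and $\theta$ are $S$-bimodule morphisms. The next result therefore contains Theorem B.

\begin{thm}\label{thmB}
Let $A$ be a classical Koszul algebra. The algebra $T_S(M)/(q-\phi(q)-\theta(q):q\in Q)$ is a PBW deformation of $A\#S$ if and only if {\rm(\ref{equiv})} and {\rm(i)--(iii)} hold.
\end{thm}

\begin{proof}
Since $p(qs)=p(q)s$, the sets $p(Q)$ and $p(R)$ generate the same ideal, so the algebra in question is $U$. Each $B_n=A_n\ot S$ is a free right $S$-module, and $\Tor_3^B(S,S)$ vanishes outside degree 3 by Lemma \ref{lin}. Now apply Theorem \ref{thmC}.
\end{proof}

\begin{rem}
In \cite{HVZ} the braiding $\Psi$ is bijective, and $S$ and $V$ are finite dimensional. The proof above uses none of these assumptions.
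\end{rem}

\end{document}
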